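\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{\Alph{lemmaa}}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newcommand{\E}{\operatorname{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}

\title{Finite-sample normal bounds for likelihood ratio tests with discrete data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Likelihood ratio statistics for discrete data are usually referred to normal or chi-squared tables, with no control of the error in a given sample. We prove that in every $2\times2$ table the normal probability of the signed root of the likelihood ratio statistic lies between the two hypergeometric probabilities that exclude and include the observed count. This settles a conjecture of Harremo\"es (2014). The proof jitters the integer rates in an exponential representation of Fisher's exact test and integrates the jitter out, which produces exactly the likelihood ratio. It then applies a new normal bound for weighted sums of gamma variables. Combined with conditional probability integral transforms, the result couples the likelihood ratio statistic of a table of any size with an exact chi-squared pivot, and gives a nonrandomized corrected statistic for which chi-squared critical values are valid for all margins. The gamma bound also shows that the empirical likelihood test for the mean of nonnegative variables respects its nominal level in every sample size, once the largest observation is replaced by zero.
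\end{abstract}

\section{INTRODUCTION}

Inference from counts relies heavily on Wilks' theorem, by which likelihood ratio statistics are approximately chi-squared in large samples. Whether a sample is large enough is typically decided by rules of thumb, as in Cochran (1954), or addressed by moment corrections, as in Williams (1976). Neither guarantees the level of a test. In this paper we replace the approximation by inequalities that hold for all sample sizes.

Consider a $2\times2$ table with rows $(a,b)$ and $(c,d)$ and total $n$. Its likelihood ratio statistic for independence and the signed root of this statistic are
\[
G^2:=2\sum_{\text{cells}}o\log\frac{o}{e},\qquad G:=\sgn(ad-bc)\sqrt{G^2}.
\]
Here $o$ is the observed count, $e$ is the product of its row and column totals divided by $n$, and empty cells contribute zero. Let $X$ be the upper left entry of a random table with the same margins under independence, so that $X$ is hypergeometric. Let $\Phi$ be the standard normal cdf. Harremo\"es (2014) conjectured that, for every table,
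\begin{equation}\label{eq:conj}
\Pr(X<a)\le\Phi(G)\le\Pr(X\le a).
\end{equation}
In words, the normal approximation to the one-sided $p$-value is never wrong by more than the probability of the observed table, however sparse the table and however far in the tail. We prove (\ref{eq:conj}) and apply the result and its proof to the following two problems.

\begin{Example}[Contingency tables]
Counts $n_{ij}$, $i\le R$, $j\le C$, are obtained by multinomial, product multinomial or Poisson sampling, and $H_0$ states that rows and columns are independent. The statistic $G^2$ is defined by the same formula as above and is compared with $\chi^2_\nu$, where $\nu=(R-1)(C-1)$. Exact conditional tests exist, but in large tables they require heavy enumeration or simulation.
\end{Example}

\begin{Example}[Empirical likelihood]
The variables $X_1,\ldots,X_n$ are independent and nonnegative, and the null hypothesis is $\E X_i\le\mu$ for all $i$. Owen's (1988) test uses the likelihood ratio of a multinomial model supported on the sample, with a normal critical value for the signed root. Its justification is asymptotic.
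\end{Example}

The binomial counterpart of (\ref{eq:conj}) is known. It goes back to the bounds of Alfers and Dinges (1984) for beta probabilities, and a complete proof was given by Zubkov and Serov (2013); see also Harremo\"es and Tusn\'ady (2012). Harremo\"es (2016) treated further one-parameter families, including the gamma and the negative binomial. The usual argument in these cases differentiates an explicit tail probability with respect to the single parameter. A $2\times2$ table has a nuisance parameter, and $G$ comes from a profile likelihood, not from the hypergeometric one. Harremo\"es (2014) verified (\ref{eq:conj}) numerically in small tables, and we know of no general proof. For more than two categories, the closest result is that of Belomestny et al.\ (2023). They bound tails of Dirichlet weighted sums by normal tails up to factors $1\pm\varepsilon$, under lower bounds on some of the shape parameters. Theorem~\ref{thm:gamma} below needs neither the factors nor the lower bounds.

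Our treatment of larger tables draws on the specification tests of Kheifets and Velasco (2017). A discrete variable $Y_t$ with conditional cdf $F_t$ does not determine a single probability integral transform (PIT), but an interval with endpoints $U_t^-:=F_t(Y_t-1)$ and $U_t:=F_t(Y_t)$. A uniform jitter over this interval restores exact uniformity. Kheifets and Velasco integrate the jitter out and work with the \emph{nonrandomized transform}
\begin{equation}\label{eq:I}
I_t(u):=\min\Big\{1,\ \frac{\max\{u-U_t^-,0\}}{U_t-U_t^-}\Big\},\qquad u\in[0,1],
\end{equation}
which has conditional mean $u$ whatever the dependence on the past; see also Czado, Gneiting and Held (2009). Conjecture (\ref{eq:conj}) says that $\Phi(G)$ always falls in the interval $[U^-,U]$.

To prove (\ref{eq:conj}), we jitter the integer rates in an exponential representation of Fisher's test. Integrating out the jitter turns a sum over these rates into an integral whose Legendre transform is exactly $G^2/2$. A separate analytic inequality then converts this exponent into a normal probability. To pass to larger tables, we read a table as a dynamic discrete response model and apply (\ref{eq:I}) cell by cell.

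Section 2 introduces the transforms for tables. Section 3 contains the main inequality and the two steps of its proof. Sections 4 and 5 deal with Examples 1 and 2, Section 6 gives a numerical illustration, and Section 7 concludes. Proofs are collected in the Appendix.

\section{TRANSFORMS FOR CONTINGENCY TABLES}

All probabilities concerning tables are conditional on the margins, so that the bounds below also hold unconditionally. Following Lancaster (1949), attach to each cell $(i,j)$ with $i<R$ and $j<C$ the $2\times2$ subtable
\begin{equation}\label{eq:sub}
a=n_{ij},\qquad b=\sum_{l>j}n_{il},\qquad c=\sum_{k>i}n_{kj},\qquad d=\sum_{k>i,\,l>j}n_{kl}.
\end{equation}
Number these cells $t=1,\ldots,\nu$, row by row. Let $Y_t$ be the count in cell $t$ and $G_t$ the signed root of its subtable. The information set $\Omega_t$ consists of the margins and $Y_1,\ldots,Y_{t-1}$, and $F_t$ is the cdf of $Y_t$ given $\Omega_t$ under $H_0$. With independent standard uniform variables $V_t$, independent of the table, the \emph{randomized} PIT is
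\[
U_t^r:=U_t^-+V_t\,(U_t-U_t^-).
\]
The transform (\ref{eq:I}) is the probability that $U_t^r\le u$ given the table.

The next lemma gathers known facts. Parts (i) and (ii) are the classical partition of a table. For (iii), see Brockwell (2007) and Lemma 1 of Kheifets and Velasco (2017).

\begin{lemma}\label{lem:mds}
(i) $G^2=\sum_{t=1}^\nu G_t^2$.
(ii) The margins of subtable $t$ are functions of $\Omega_t$, and $F_t$ is the corresponding hypergeometric cdf.
(iii) Under $H_0$, the $U_t^r$ are independent standard uniform variables, and $\E[I_t(u)\mid\Omega_t]=u$ for all $u\in[0,1]$.
\end{lemma}

Thus $\sum_t\Phi^{-1}(U_t^r)^2$ is exactly $\chi^2_\nu$, but it depends on the jitter. The statistic $\sum_tG_t^2$ does not, but its distribution depends on the margins. Inequality (\ref{eq:conj}) links the two sums term by term.

\section{PROPERTIES OF THE SIGNED ROOT}

Our main result confirms the conjecture.

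\begin{theorem}\label{thm:main}
For every $2\times2$ table of nonnegative integers,
\[
\Pr(X<a)\le\Phi(G)\le\Pr(X\le a).
\]
\end{theorem}

The theorem is also a two-sided tail bound for sampling without replacement. If $G(x)$ is the signed root of the table with the given margins and upper left entry $x$, then
\[
1-\Phi(G(x))\le\Pr(X\ge x)\le1-\Phi(G(x-1))
\]
whenever both tables exist. The binomial inequality of Zubkov and Serov is the limiting case in which one row total tends to infinity.

Exchanging the columns exchanges the two inequalities of Theorem~\ref{thm:main}, so only the first has to be proved. It is trivial if $a=0$ or $d=0$, because $a$ is then the smallest possible value of $X$. In Section 3.1 we therefore assume $a,d\ge1$.

\subsection{Jittering the Exact Test}

Put $p:=(a+c)/n$, $q:=1-p$ and $h:=-p\log p-q\log q$. With independent standard exponential variables $E_k$ and $E_k'$, define
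\[
\Lambda:=q\sum_{k=b+1}^{a+b}\frac{E_k}{k}+p\sum_{k=c+1}^{c+d}\frac{E_k'}{k}.
\]
The representation of Fisher's test by two beta variables (Altham, 1969) and a convexity argument give the following bound.

\begin{lemma}\label{lem:fisher}
If $a,d\ge1$, then $\Pr(X<a)\le\Pr(\Lambda>h)$.
\end{lemma}

The rates $k$ in $\Lambda$ are integers, and its cumulant generating function is a sum with no exact relation to $G^2$. We therefore spread each rate evenly over $(k-1,k]$. For an integer $M\ge1$, write $E_k=\sum_{j=0}^{M-1}\Gamma_{kj}$ and $E_k'=\sum_{j=0}^{M-1}\Gamma_{kj}'$, with independent gamma variables of shape $1/M$ and unit scale. The \emph{$M$-jittered} sum is
\[
\Lambda_M:=q\sum_{k=b+1}^{a+b}\sum_{j=0}^{M-1}\frac{\Gamma_{kj}}{k-j/M}
+p\sum_{k=c+1}^{c+d}\sum_{j=0}^{M-1}\frac{\Gamma_{kj}'}{k-j/M}.
\]
Clearly $\Lambda\le\Lambda_M$, so jittering preserves the direction of Lemma~\ref{lem:fisher}. Let $\kappa_M(s):=\log\E e^{s\Lambda_M}$. As $M\to\infty$ the jitter is integrated out and $\kappa_M$ becomes
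\[
\kappa(s):=-\int_b^{a+b}\log\Big(1-\frac{sq}{u}\Big)du-\int_c^{c+d}\log\Big(1-\frac{sp}{u}\Big)du,
\]
defined for $s<s_0:=\min\{b/q,c/p\}$.

\begin{lemma}\label{lem:jitter}
If $a,d\ge1$, then $\kappa_M(s)\to\kappa(s)$ for every $s<s_0$. The function $\kappa(s)-sh$ is strictly convex, attains its minimum at $\hat s=(bc-ad)/(npq)<s_0$, and
\[
\kappa(\hat s)-\hat sh=-G^2/2.
\]
\end{lemma}

\subsection{Weighted Sums of Gamma Variables}

When $ad<bc$, Chernoff's bound and the last two lemmas give $\Pr(X<a)\le e^{-G^2/2}$. To reach $\Phi(G)$ we need a sharper inequality, valid on both sides of the mean.

Let $y_1,\ldots,y_m$ be real weights with $\min y_i<0<\max y_i$. Let $\Gamma_1,\ldots,\Gamma_m$ be independent gamma variables with unit scale and shapes $\alpha_i>0$, and put $L:=\sum_iy_i\Gamma_i$. The cumulant generating function of $L$ is
\[
\psi(s):=-\sum_{i=1}^m\alpha_i\log(1-sy_i),\qquad s_-:=\frac1{\min y_i}<s<s_+:=\frac1{\max y_i}.
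\]
It is strictly convex and tends to $+\infty$ at both endpoints, so it has a unique minimizer $\hat s$. Define the signed root
\[
\rho:=-\sgn(\hat s)\sqrt{-2\psi(\hat s)},
\]
which has the sign of $\E L$.

\begin{theorem}\label{thm:gamma}
Let $E$ be standard exponential and independent of $L$. If $y^-\le\min y_i$ and $y^+\ge\max y_i$, then
\[
\Pr(L+y^-E>0)\le\Phi(\rho)\le\Pr(L+y^+E>0).
\]
\end{theorem}

Dividing by the sum of the gamma variables turns the outer terms into tail probabilities of Dirichlet weighted means, with one extra observation at either extreme. They play the roles of $U^-$ and $U$. The case $m=2$ is the Alfers--Dinges bound for the beta distribution. Theorem~\ref{thm:main} follows by applying the first inequality to $\Lambda_M$, with the constant $h$ approximated by a gamma variable.

The proof of Theorem~\ref{thm:gamma} uses the change of variable behind the saddlepoint formula of Lugannani and Rice (1980); see Daniels (1987). Steepest descent paths and Pick functions are also standard tools for gamma convolutions (Bondesson, 1992). The additional observation here is that the change of variable is itself a Pick function, which determines the sign of the error of the normal term.

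\section{TESTS FOR LARGER TABLES}

We return to Example 1. If subtable $t$ is $(a,b,c,d)$, let $G_t^-$ and $G_t^+$ be the signed roots of its two neighbours with the same margins,
\[
(a-1,b+1,c+1,d-1)\qquad\text{and}\qquad(a+1,b-1,c-1,d+1).
\]
Set $G_t^-=-\infty$ or $G_t^+=+\infty$ if the corresponding neighbour has a negative entry. The \emph{corrected statistic} moves each subtable one count towards independence:
\[
G_c^2:=\sum_{t=1}^\nu\big(\max\{G_t^-,\,-G_t^+,\,0\}\big)^2 .
\]
Let $\delta_t:=\max_y\Pr(Y_t=y\mid\Omega_t)$ be the largest conditional atom of $Y_t$.

\begin{theorem}\label{thm:table}
Under $H_0$, for all $R,C\ge2$ and all margins, the following hold.
\begin{enumerate}
\item[(i)] The variables $N_t:=\Phi^{-1}(U_t^r)$ are independent standard normal, and both $N_t$ and $G_t$ lie in $[G_t^-,G_t^+]$.
\item[(ii)] $\Pr(G_c^2>x)\le\Pr(\chi^2_\nu>x)$ for every $x$.
\item[(iii)] $\sup_x\big|\Pr(G^2\le x)-\Pr(\chi^2_\nu\le x)\big|\le2\sum_{t=1}^\nu\E\delta_t$.
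\end{enumerate}
\end{theorem}

Part (i) is a finite-sample form of Wilks' theorem: each component of $G^2$ is within one count of an exact normal score. By part (ii), the test that compares $G_c^2$ with the usual chi-squared quantile has a guaranteed level. It involves no randomization, enumeration or simulation, and no condition on expected counts. Part (iii) bounds the error of the uncorrected test.

For a table of fixed dimensions with positive cell probabilities, $G_t/\sqrt n$ is a smooth function of the cell proportions near their limit under $H_0$. Hence $G_t^+-G_t^-=O_p(n^{-1/2})$, and $G_c^2-G^2\to_p0$ under $H_0$ and contiguous alternatives. In very sparse tables the correction can be quite conservative. Note also that $G_c^2$ depends on the order of rows and columns, which may be chosen from the margins but not from the interior of the table.

\section{EMPIRICAL LIKELIHOOD TESTS}

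We now turn to Example 2. For $x\in[0,\infty)^n$ and $\mu>0$, the one-sided empirical likelihood ratio statistic can be written in dual form as
\[
\ell(x,\mu):=2\sup_{0\le\lambda\le1}\sum_{i=1}^n\log\Big(1+\lambda\Big(\frac{x_i}{\mu}-1\Big)\Big).
\]
It vanishes if $\bar x\le\mu$. If $\bar x>\mu$ and some $x_i$ is zero, it is exactly Owen's statistic. Let $\tilde X$ be the sample $(X_1,\ldots,X_n)$ with one largest entry replaced by zero. For binary data this removes one success, so it is the analogue of the correction in Section 4.

\begin{theorem}\label{thm:el}
Let $X_1,\ldots,X_n$ be independent and nonnegative, with $\E X_i\le\mu$ for all $i$. Then, for every $n\ge1$ and $z>0$,
\[
\Pr\big(\ell(\tilde X,\mu)\ge z^2\big)\le1-\Phi(z).
\]
\end{theorem}

Since $\ell$ is nonincreasing in $\mu$, inverting the test gives a lower confidence bound for the mean with guaranteed coverage. For iid data with finite positive variance, the largest observation is $o_p(\sqrt n)$. The replacement is then asymptotically negligible, and Owen's theorem shows that $1-\Phi(z)$ cannot be improved. The finite-sample bounds for this statistic that we know, such as that of Capp\'e et al.\ (2013), are of Chernoff type and do not recover the asymptotic critical value.

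The proof shows that $1-\Phi(\ell(\tilde X,\mu)^{1/2})$ is at least the $p$-value of Gaffke (2005) whenever $\ell(\tilde X,\mu)>0$. The validity of that $p$-value was recently established by Vlassis and Thomas (2026), and Theorem~\ref{thm:el} depends on their result. Gaffke's test is therefore at least as powerful. What is new is that the ordinary empirical likelihood calculation, with its ordinary critical value, is also valid after changing a single observation.

\section{NUMERICAL ILLUSTRATION}

Table 1 evaluates the three terms of Theorem~\ref{thm:main}, written as upper tails. The first three rows have the margins of Fisher's tea-tasting experiment, and the last is a sparse table with an expected count of $0.04$. The final column gives the normal tail for the signed root of Pearson's statistic. In the sparse table it is about 400 times smaller than the lower bound, so Theorem~\ref{thm:main} does not extend to Pearson's statistic.

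\begin{table}[h]
\begin{center}
\caption{Hypergeometric tails and their normal approximations.}
\begin{tabular}{ccccc}
\hline\hline
$(a,b,c,d)$ & $\Pr(X>a)$ & $1-\Phi(G)$ & $\Pr(X\ge a)$ & Pearson\\
\hline
$(2,2,2,2)$ & 0.2429 & 0.5000 & 0.7571 & 0.5000\\
$(3,1,1,3)$ & 0.0143 & 0.0740 & 0.2429 & 0.0786\\
$(4,0,0,4)$ & 0 & 0.0004 & 0.0143 & 0.0023\\
$(1,1,1,97)$ & 0.0002 & 0.0086 & 0.0398 & $5\times10^{-7}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{CONCLUSIONS}

We have shown that the normal probability of the signed likelihood root of a $2\times2$ table always lies in the interval over which the exact PIT would be jittered. This proves Harremo\"es's conjecture and yields valid nonrandomized chi-squared tests for two-way tables of any size. The underlying gamma inequality gives a similar guarantee for empirical likelihood. We do not claim that a correction by a full count is the smallest possible, or that the rate in Theorem~\ref{thm:table}(iii) is optimal for $\nu>1$. Log-linear models whose likelihood ratio does not split into conditional $2\times2$ components are not covered.

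\section{APPENDIX}

\subsection{Results from the literature}

A Pick function is an analytic map of the open upper half-plane $\mathbb H$ into itself. The first result is Nevanlinna's representation for a Pick function that continues across a half-line; see Donoghue (1974, Chapter II).

\begin{theorema}\label{thm:pick}
Let $u_0>0$. Let $g$ be analytic on $\mathbb C\setminus[u_0,\infty)$ and real on $(-\infty,u_0)$, with $g(\mathbb H)\subset\mathbb H$ and $g(0)=0$. Then there are $\beta\ge0$ and a nonnegative measure $\xi$ on $[u_0,\infty)$ such that
\[
g(\omega)=\omega\Big(\beta+\int\frac{\xi(du)}{u(u-\omega)}\Big).
\]
\end{theorema}

The second result, Theorem 1 of Vlassis and Thomas (2026), is needed only for Theorem~\ref{thm:el}.

\begin{theorema}\label{thm:vt}
Let $K(x):=\Pr\big(\sum_{i=1}^n(x_i-1)E_i\le E_0\big)$, where $E_0,\ldots,E_n$ are independent standard exponential variables. If $X_1,\ldots,X_n$ are independent and nonnegative with $\E X_i\le1$, then $\Pr(K(X)\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$.
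\end{theorema}

\subsection{The signed root in the complex plane}

We use the notation of Section 3.2. With principal logarithms, $\psi$ is analytic on $\mathcal D:=\mathbb C\setminus\big((-\infty,s_-]\cup[s_+,\infty)\big)$. Put
\[
\omega(s):=\frac{s}{1-s/s_-}.
\]
This M\"obius map sends $\mathbb H$ onto $\mathbb H$ and $(s_-,s_+)$ onto $(-\infty,u_0)$, where $u_0:=\omega(s_+)>0$. Arguments of points of $\mathbb H$ are taken in $(0,\pi)$.

\begin{lemmaa}\label{lem:complex}
\begin{enumerate}
\item[(i)] There is an analytic function $w$ on $\mathcal D$, real on $(s_-,s_+)$, such that $w^2/2=\psi-\psi(\hat s)$, $w(0)=\rho$ and $w(\mathbb H)\subset\mathbb H$.
\item[(ii)] $\arg\omega(s)\le\arg(w(s)-\rho)$ for all $s\in\mathbb H$.
\item[(iii)] The set $\{s\in\mathbb H:\Im\psi(s)=0\}$ is a smooth curve $\{\sigma(\tau)+i\tau:\tau>0\}$ with $\sigma(0+)=\hat s$. Along it $w=iv$, where $v$ increases strictly from $0$ to $\infty$ with $\tau$.
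\end{enumerate}
\end{lemmaa}

\subsection{Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:complex}}]
\textbf{(i)} Put $\zeta:=s-\hat s$ and $\eta_i:=y_i/(1-\hat sy_i)$. Then $\psi(s)-\psi(\hat s)=-\sum_i\alpha_i\log(1-\zeta\eta_i)$ and $\sum_i\alpha_i\eta_i=\psi'(\hat s)=0$. The identity
\[
-\log(1-z)-z=z^2\int_0^1\frac{x\,dx}{1-zx},\qquad z\notin[1,\infty),
\]
gives
\[
\psi(s)-\psi(\hat s)=\zeta^2Q(s),\qquad Q(s):=\sum_i\alpha_i\eta_i^2\int_0^1\frac{x\,dx}{1-\zeta\eta_ix}.
\]
On $(s_-,s_+)$ we have $Q>0$. Let $s\in\mathbb H$ and $\gamma:=\arg\zeta$. For $x>0$, the argument of $1/(1-\zeta\eta_ix)$ lies in $(0,\pi-\gamma)$ if $\eta_i>0$, and in $(-\gamma,0)$ if $\eta_i<0$. The complex numbers with argument in $(-\gamma,\pi-\gamma)$ form an open half-plane, which therefore contains $Q(s)$. By conjugate symmetry, $Q$ avoids $(-\infty,0]$ on all of $\mathcal D$.

Define $w:=\zeta\sqrt{2Q}$ with the principal root. For $s\in\mathbb H$, its argument lies in $(\gamma/2,(\pi+\gamma)/2)\subset(0,\pi)$. Finally, $w(0)^2=-2\psi(\hat s)$ and $w(0)$ has the sign of $-\hat s$, so $w(0)=\rho$.

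\textbf{(ii)} By (i), the function $g$ defined by $g(\omega(s)):=w(s)-\rho$ satisfies the conditions of Theorem~\ref{thm:pick}. The representation shows that $\Im(g(\omega)/\omega)\ge0$ for $\omega\in\mathbb H$. Both $g(\omega)$ and $\omega$ are in $\mathbb H$, so $\arg g(\omega)-\arg\omega$ lies in $(-\pi,\pi)$. Its sine is nonnegative, hence it is nonnegative.

\textbf{(iii)} For $s=\sigma+i\tau\in\mathbb H$,
\[
\frac{\partial}{\partial\sigma}\Im\psi(s)=\Im\psi'(s)=\sum_i\frac{\alpha_iy_i^2\tau}{|1-sy_i|^2}>0 .
\]
For fixed $\tau$, as $\sigma$ runs over $\mathbb R$, the function $\Im\psi$ increases from $-\pi\sum_{y_i<0}\alpha_i<0$ to $\pi\sum_{y_i>0}\alpha_i>0$. It thus has a unique zero $\sigma(\tau)$, which is smooth in $\tau$ by the implicit function theorem. For $\sigma\in(s_-,s_+)$ we have $\Im\psi(\sigma+i\tau)/\tau\to\psi'(\sigma)$ as $\tau\to0$, and $\psi'(\sigma)$ has the sign of $\sigma-\hat s$. Hence $\sigma(0+)=\hat s$.

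Along the curve $\psi$ is real, and its derivative $\psi'(s)(\sigma'(\tau)+i)$ does not vanish. It tends to $\psi(\hat s)$ as $\tau\to0$. It tends to $-\infty$ as $\tau\to\infty$, because $|1-sy_i|\ge\tau|y_i|$. So $w^2$ decreases strictly from $0$ to $-\infty$, and $w\in\mathbb H$ gives $w=iv$ with $v$ as stated.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gamma}}]
Changing the signs of all weights replaces $\rho$ by $-\rho$ and exchanges the two inequalities, so we prove the first. By monotonicity we may take $y^-=\min y_i=1/s_-$. We may also assume $\hat s\ne0$, since both sides are continuous in the shapes and a small change of one shape with $y_i\neq0$ makes $\psi'(0)\neq0$.

The moment generating function of $L+y^-E$ is $e^{\psi(s)}/(1-s/s_-)$. The inversion formula on the vertical line through $\hat s$, together with conjugate symmetry, gives
\begin{equation}\label{eq:inv}
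\Pr(L+y^-E>0)=\ind{\hat s<0}+\frac1\pi\Im\int_{\hat s}^{\hat s+i\infty}\frac{e^{\psi(s)}}{s(1-s/s_-)}\,ds .
\end{equation}
The integrand is analytic on $\mathbb H$, bounded near $\hat s$, and $O(|s|^{-2})$ uniformly on $\Im s\ge1$. Join the vertical line to the curve of Lemma~\ref{lem:complex}(iii) by horizontal segments at heights $\varepsilon$ and $T$. Their contributions vanish as $\varepsilon\to0$, because $\sigma(\varepsilon)\to\hat s$, and as $T\to\infty$, by the decay of the integrand. By Cauchy's theorem we may therefore integrate along the curve.

On the curve, $\psi=-(\rho^2+v^2)/2$ is real, and $ds/\{s(1-s/s_-)\}=d\omega/\omega$. Write $\theta(v):=\arg\omega(s)$ for the point of the curve at which $w(s)=iv$. Then (\ref{eq:inv}) becomes
\begin{equation}\label{eq:theta}
\Pr(L+y^-E>0)=\ind{\rho>0}+\frac1\pi\int_0^\infty e^{-(\rho^2+v^2)/2}\,d\theta(v).
\end{equation}
The same inversion formula for a $N(\rho,1)$ variable, on the line $s=-\rho+iv$, gives
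\begin{equation}\label{eq:theta0}
\Phi(\rho)=\ind{\rho>0}+\frac1\pi\int_0^\infty e^{-(\rho^2+v^2)/2}\,d\theta_0(v),\qquad\theta_0(v):=\arg(iv-\rho).
\end{equation}
Both angles are bounded. Since $\omega(\hat s)$ has the sign of $\hat s$, both tend to $\pi\ind{\rho>0}$ as $v\to0$. Subtracting (\ref{eq:theta}) from (\ref{eq:theta0}) and integrating by parts,
\[
\Phi(\rho)-\Pr(L+y^-E>0)=\frac1\pi\int_0^\infty\big(\theta_0(v)-\theta(v)\big)\,v\,e^{-(\rho^2+v^2)/2}\,dv .
\]
By Lemma~\ref{lem:complex}(ii), $\theta\le\theta_0$, so the right side is nonnegative.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:fisher}}]
Take two independent uniform samples of sizes $a+b$ and $c+d$. The number of points of the first sample among the $a+c$ smallest points of the pooled sample has the law of $X$. Let $B_1$ be the $a$th smallest point of the first sample and $B_2$ the $(c+1)$th smallest point of the second. Then $X\ge a$ if and only if $B_1\le B_2$, up to a null event.

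Put $\Lambda_1:=-\log(1-B_1)$ and $\Lambda_2:=-\log B_2$. By R\'enyi's (1953) representation of exponential order statistics, we may take
\[
\Lambda_1=\sum_{k=b+1}^{a+b}\frac{E_k}{k},\qquad\Lambda_2=\sum_{k=c+1}^{c+d}\frac{E_k'}{k},
\]
so that $\Lambda=q\Lambda_1+p\Lambda_2$. Since $a,d\ge1$, we have $0<p<1$. The weighted inequality of arithmetic and geometric means gives
\[
1-B_1+B_2=q\,\frac{e^{-\Lambda_1}}{q}+p\,\frac{e^{-\Lambda_2}}{p}\ge e^{h-\Lambda}.
\]
Hence $\Lambda\le h$ implies $B_1\le B_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:jitter}}]
For $s<s_0$, $\kappa_M(s)$ consists of the right-endpoint Riemann sums, with mesh $1/M$, of the two integrals defining $\kappa(s)$. The integrands are monotone and integrable, also when $b=0$ or $c=0$, so the sums converge.

Write $\kappa(s)-sh=\varphi_1(sq)+\varphi_2(sp)$, where
\begin{align*}
\varphi_1(x)&:=-\int_b^{a+b}\log(1-x/u)\,du+x\log q,\\
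\varphi_2(x)&:=-\int_c^{c+d}\log(1-x/u)\,du+x\log p .
\end{align*}
The derivative $\varphi_1'(x)=\log\{q(a+b-x)/(b-x)\}$ is strictly increasing on $x<b$. It vanishes at the point $x_1$ given by $b-x_1=aq/p>0$, or equivalently $a+b-x_1=a/p$. Evaluating the integral,
\begin{align*}
\varphi_1(x_1)={}&-(a+b-x_1)\log\frac ap+(b-x_1)\log\frac{aq}{p}\\
&+(a+b)\log(a+b)-b\log b+x_1\log q\\
={}&-a\log\frac{a}{(a+b)p}-b\log\frac{b}{(a+b)q}.
\end{align*}
Likewise, $\varphi_2$ is strictly convex, is minimized at $x_2=c-dp/q<c$, and
\[
\varphi_2(x_2)=-d\log\frac{d}{(c+d)q}-c\log\frac{c}{(c+d)p}.
\]
Since $bp-aq=cq-dp=(bc-ad)/n$, we have $x_1/q=x_2/p=\hat s$. Both terms are thus minimized at the same point $\hat s<s_0$, and their minima add up to $-G^2/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
As noted in Section 3, it suffices to prove the first inequality when $a,d\ge1$. Let $\Gamma$ be a gamma variable of shape $M$ and $E$ a standard exponential variable, independent of each other and of $\Lambda_M$. Apply Theorem~\ref{thm:gamma} to $L=\Lambda_M-(h/M)\Gamma$ with $y^-=-h/M$. The cumulant generating function of $L$ is
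\[
\psi_M(s)=\kappa_M(s)-M\log(1+sh/M).
\]
Denote its minimizer by $\hat s_M$ and its signed root by $\rho_M$. Since $\Lambda\le\Lambda_M$,
\begin{equation}\label{eq:M}
\Pr\big(\Lambda>h(\Gamma+E)/M\big)\le\Phi(\rho_M).
\end{equation}

By Lemma~\ref{lem:jitter}, the convex functions $\psi_M$ converge pointwise, and hence locally uniformly, to $\kappa(s)-sh$ on $(-\infty,s_0)$. The limit is strictly convex with interior minimizer $\hat s$. Therefore $\hat s_M\to\hat s$ and $\psi_M(\hat s_M)\to-G^2/2$. As $-\hat s$ has the sign of $ad-bc$, we obtain $\rho_M\to G$; this includes the case $ad=bc$, where $G=0$.

Moreover, $(\Gamma+E)/M\to_p1$ and $\Lambda$ has a continuous law. Letting $M\to\infty$ in (\ref{eq:M}) gives $\Pr(\Lambda>h)\le\Phi(G)$, and Lemma~\ref{lem:fisher} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:mds}}]
Let $A_{ij}:=\sum_{l\ge j}n_{il}$, $B_{ij}:=\sum_{k\ge i}n_{kj}$ and $T_{ij}:=\sum_{k\ge i,\,l\ge j}n_{kl}$.

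\textbf{(i)} With $f(x):=x\log x$, one half of the likelihood ratio statistic of subtable (\ref{eq:sub}) is
\begin{multline*}
f(n_{ij})+\big[f(A_{i,j+1})-f(A_{ij})\big]+\big[f(B_{i+1,j})-f(B_{ij})\big]\\
+\big[f(T_{i+1,j+1})-f(T_{i+1,j})-f(T_{i,j+1})+f(T_{ij})\big].
\end{multline*}
On summing over $i<R$ and $j<C$ the brackets telescope. What remains is
\[
\sum_{i,j}f(n_{ij})-\sum_if(A_{i1})-\sum_jf(B_{1j})+f(T_{11})=G^2/2 .
\]

\textbf{(ii)} Let $t$ correspond to $(i,j)$. The margins and the earlier cells determine all rows above row $i$, and hence $A_{ij}$, $B_{ij}$ and $T_{ij}$. Under $H_0$ and given the margins, the table arises by dealing items labelled by their column at random into the rows. Given $\Omega_t$, the last $A_{ij}$ items of row $i$ are a simple random sample from the $T_{ij}$ remaining items with labels at least $j$. Of these, $B_{ij}$ have label $j$.

\textbf{(iii)} Given $\Omega_t$ and $V_1,\ldots,V_{t-1}$, the possible intervals $(U_t^-,U_t]$ partition $(0,1]$, and each occurs with probability equal to its length. Hence $U_t^r$ is conditionally uniform, and so independent of $U_1^r,\ldots,U_{t-1}^r$. Integrating out $V_t$ gives $\E[I_t(u)\mid\Omega_t]=\Pr(U_t^r\le u\mid\Omega_t)=u$.
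\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:table}}]
\textbf{(i)} The distribution of the $N_t$ follows from Lemma~\ref{lem:mds}(iii). Apply Theorem~\ref{thm:main} to subtable $t$ and to its two neighbours. By Lemma~\ref{lem:mds}(ii), this gives
\begin{equation}\label{eq:chain}
\Phi(G_t^-)\le U_t^-\le\Phi(G_t)\le U_t\le\Phi(G_t^+),
\end{equation}
where an outer inequality is trivial if the neighbour does not exist. Since $U_t^r\in[U_t^-,U_t]$, the claim follows.

\textbf{(ii)} By (i), $\max\{G_t^-,-G_t^+,0\}\le|N_t|$ for every $t$. Thus $G_c^2\le\sum_tN_t^2$, which is $\chi^2_\nu$.

\textbf{(iii)} Fix $\Omega_t$, and let $z$ be such that $u:=\Phi(z)$ is not a value of $F_t$. By (\ref{eq:chain}), both $\ind{G_t\le z}$ and $I_t(u)$ equal one if $U_t<u$, and both equal zero if $U_t^->u$. They can therefore differ only for the single value of $Y_t$ with $U_t^-<u<U_t$. Lemma~\ref{lem:mds}(iii) then gives
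\[
\big|\Pr(G_t\le z\mid\Omega_t)-\Phi(z)\big|\le\delta_t .
\]
By one-sided limits, this bound holds for all $z$, and also with $G_t<z$ in place of $G_t\le z$. So the conditional probability that $G_t$ lies in any given interval differs from the normal probability by at most $2\delta_t$.

Let $N_1',\ldots,N_\nu'$ be independent standard normal variables, independent of the table, and put
\[
P_t:=\Pr\Big(\sum_{k\le t}G_k^2+\sum_{k>t}N_k'^2\le x\Big).
\]
Condition on $\Omega_t$, which determines $G_1,\ldots,G_{t-1}$, and on $N_k'$ for $k>t$. The events defining $P_t$ and $P_{t-1}$ then require $G_t$ and $N_t'$, respectively, to lie in the same interval. Hence $|P_t-P_{t-1}|\le2\E\delta_t$. Sum over $t$ and use Lemma~\ref{lem:mds}(i).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:el}}]
By rescaling, take $\mu=1$. Condition on a sample with $\ell(\tilde X,1)\ge z^2>0$. By concavity in $\lambda$, the mean of $\tilde X$ exceeds one. The weights $y_i:=\tilde X_i-1$ thus have minimum $-1$ and a positive maximum.

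Apply Theorem~\ref{thm:gamma} with all shapes equal to one and $y^+:=\max_iX_i-1\ge\max_iy_i$. Here $s_-=-1$ and $\hat s\in(-1,0)$, so the substitution $\lambda=-s$ shows that $\rho=\ell(\tilde X,1)^{1/2}\ge z$. The weights of $L+y^+E$ are $X_1-1,\ldots,X_n-1$ and $-1$. The second inequality of Theorem~\ref{thm:gamma} therefore reads $\Phi(\rho)\le1-K(X)$, with $K$ as in Theorem~\ref{thm:vt}.

We have shown that $\ell(\tilde X,1)\ge z^2$ implies $K(X)\le1-\Phi(z)$. By Theorem~\ref{thm:vt}, the latter event has probability at most $1-\Phi(z)$.
\end{proof}

\section*{REFERENCES}
{\small
\begin{description}
\item Alfers, D. and H. Dinges (1984). A normal approximation for beta and gamma tail probabilities. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 65.
\item Altham, P. M. E. (1969). Exact Bayesian analysis of a $2\times2$ contingency table, and Fisher's ``exact'' significance test. \emph{J. Roy. Statist. Soc. B} 31.
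\item Belomestny, D., P. M\'enard, A. Naumov, D. Tiapkin and M. Valko (2023). Sharp deviations bounds for Dirichlet weighted sums with application to analysis of Bayesian algorithms. arXiv preprint.
\item Bondesson, L. (1992). \emph{Generalized Gamma Convolutions and Related Classes of Distributions and Densities}. Springer.
\item Brockwell, A. E. (2007). Universal residuals: a multivariate transformation. \emph{Statist. Probab. Lett.} 77.
\item Capp\'e, O., A. Garivier, O.-A. Maillard, R. Munos and G. Stoltz (2013). Kullback--Leibler upper confidence bounds for optimal sequential allocation. \emph{Ann. Statist.} 41.
\item Cochran, W. G. (1954). Some methods for strengthening the common $\chi^2$ tests. \emph{Biometrics} 10.
\item Czado, C., T. Gneiting and L. Held (2009). Predictive model assessment for count data. \emph{Biometrics} 65.
\item Daniels, H. E. (1987). Tail probability approximations. \emph{Int. Statist. Rev.} 55.
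\item Donoghue, W. F. (1974). \emph{Monotone Matrix Functions and Analytic Continuation}. Springer.
\item Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. \emph{Math. Methods Statist.} 14.
\item Harremo\"es, P. (2014). Mutual information of contingency tables and related inequalities. \emph{Proc. IEEE Int. Symp. Information Theory}.
\item Harremo\"es, P. (2016). Bounds on tail probabilities for negative binomial distributions. \emph{Kybernetika} 52.
\item Harremo\"es, P. and G. Tusn\'ady (2012). Information divergence is more $\chi^2$-distributed than the $\chi^2$-statistics. \emph{Proc. IEEE Int. Symp. Information Theory}.
\item Kheifets, I. and C. Velasco (2017). New goodness-of-fit diagnostics for conditional discrete response models. \emph{J. Econometrics} 200.
\item Lancaster, H. O. (1949). The derivation and partition of $\chi^2$ in certain discrete distributions. \emph{Biometrika} 36.
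\item Lugannani, R. and S. Rice (1980). Saddle point approximation for the distribution of the sum of independent random variables. \emph{Adv. Appl. Probab.} 12.
\item Owen, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. \emph{Biometrika} 75.
\item R\'enyi, A. (1953). On the theory of order statistics. \emph{Acta Math. Acad. Sci. Hungar.} 4.
\item Vlassis, N. and P. S. Thomas (2026). An exact distribution-free test for means of nonnegative random variables. arXiv:2607.08415.
\item Williams, D. A. (1976). Improved likelihood ratio tests for complete contingency tables. \emph{Biometrika} 63.
\item Zubkov, A. M. and A. A. Serov (2013). A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.} 57.
\end{description}}

\end{document}
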